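\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bs}{\backslash}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title{Density and discreteness of commensurators for Davis complexes and hyperbolic square complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a locally finite polyhedral complex such that $G=\Aut(X)$ is nondiscrete and has a uniform lattice. If $X$ is a tree, every uniform lattice has dense commensurator in $G$. We show that this fails for hyperbolic complexes of dimension two, as do the weaker dichotomy ``discrete or dense'' and the existence of nonuniform lattices. To each infinite finitely presented group $Q$ we associate a one-ended hyperbolic $\CAT(0)$ square complex. Its automorphism group has a lattice with dense commensurator exactly when $Q$ is residually finite. All of its lattices have discrete commensurator, or equivalently all are uniform, exactly when $Q$ has no nontrivial finite quotient. In the positive direction, we prove that every finitely generated Coxeter group has dense commensurator in the automorphism group of its Davis complex. This was known for right-angled groups and for certain two-dimensional ones. Both results use a family of ``elementary automorphisms'' of complexes built by reflection.
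\end{abstract}

\section{Introduction}\label{s:intro}

Let $\G$ be a lattice in a locally compact group $G$. The \emph{commensurator} $\Comm_G(\G)$ is the group of all $g\in G$ such that $\G\cap g\G g^{-1}$ has finite index in both $\G$ and $g\G g^{-1}$. When $G$ is nondiscrete and has a uniform lattice, one may ask:
\begin{enumerate}
\item\label{q:dense} Does some uniform lattice in $G$ have dense commensurator?
\item\label{q:dichotomy} Is the commensurator of each uniform lattice either discrete or dense?
\item\label{q:nonuniform} Does $G$ also have a nonuniform lattice?
\end{enumerate}

For a connected noncompact simple Lie group with trivial centre, all three answers are positive. Moreover, by a theorem of Margulis, the lattices with dense commensurator are precisely the arithmetic ones (see~\cite{Ma}). For this reason density of the commensurator serves as the definition of arithmeticity in other locally compact groups.

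The answers are again positive when $G$ is the automorphism group of a locally finite tree on which it acts minimally. Liu~\cite{Li} proved that every uniform tree lattice has dense commensurator, and Carbone~\cite{Ca} constructed nonuniform lattices. We refer to~\cite{BL} for the theory of tree lattices.

Extending these theorems to $G=\Aut(X)$, for $X$ a polyhedral complex of higher dimension, is part of the programme set out by Farb--Hruska--Thomas~\cite{FHT}. Haglund~\cite{H1} proved that the Coxeter group has dense commensurator for certain two-dimensional Davis complexes. Haglund~\cite{H2} and Kubena--Thomas~\cite{KT} proved density for the standard lattice of a regular right-angled building. If the building is hyperbolic, this extends to all uniform lattices by work of Shepherd~\cite{Sh}. Density is in turn an input to the recent rigidity theorems of Le Boudec--Reid~\cite{LR}. Nonuniform lattices for many Davis complexes were constructed by Thomas~\cite{Th}.

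The negative answers that we know of come from higher rank. The simple lattices of Burger--Mozes~\cite{BM} in products of two trees have discrete commensurator, and $p$--adic groups have no nonuniform lattices~\cite{Ta}. Kubena--Thomas~\cite[Introduction]{KT}, in a discussion of right-angled buildings, record Question~\eqref{q:dichotomy} as an open problem. For reducible lattices it has a cheap negative answer, obtained by multiplying a Burger--Mozes lattice by a tree lattice. For hyperbolic complexes, we know of no earlier negative answer to any of the three questions.

In this paper we show that all three have negative answers for hyperbolic complexes, already in dimension two. The answers can be prescribed by the finite quotients of an arbitrary finitely presented group.

\begin{maintheorem}
Let $Q$ be an infinite finitely presented group. There is a locally finite $\CAT(0)$ square complex $X$, which is hyperbolic, one-ended and without free faces, such that $G=\Aut(X)$ is nondiscrete, has no nontrivial compact normal subgroup, contains a uniform lattice $\G_0$, and has the following properties.
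\begin{enumerate}
\item\label{m:dense} The following are equivalent:
\begin{enumerate}
\item $Q$ is residually finite;
\item $\Comm_G(\G_0)$ is dense in $G$;
\item some lattice in $G$ has dense commensurator.
\end{enumerate}
\item\label{m:discrete} The following are equivalent:
\begin{enumerate}
\item $Q$ has no nontrivial finite quotient;
\item $\Comm_G(\G_0)$ is discrete;
\item every lattice in $G$ has finite index in its commensurator;
\item every lattice in $G$ is uniform.
\end{enumerate}
When these hold, Haar measure on $G$ can be normalised so that every lattice has integer covolume.
\end{enumerate}
\end{maintheorem}

\begin{corollary}\label{c:discrete}
There is a one-ended hyperbolic $\CAT(0)$ square complex whose automorphism group is nondiscrete and has uniform lattices, but has no nonuniform lattice and no lattice with nondiscrete commensurator.
\end{corollary}

\begin{corollary}\label{c:neither}
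There is a one-ended hyperbolic $\CAT(0)$ square complex whose automorphism group has a uniform lattice with commensurator neither discrete nor dense.
\end{corollary}

\noindent The corollaries follow by choosing $Q$ as in Section~\ref{s:examples} below. Our complexes are not buildings, and their automorphism groups have infinite discrete quotients. We make no claim about the versions of these questions for buildings or for simple groups.

The proof of density in Part~\eqref{m:dense} also settles Question~\eqref{q:dense} for all Davis complexes, with no restriction on the dimension or on the Coxeter matrix.

\begin{theorem}\label{t:davis}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Sigma$ be its Davis complex. Then the commensurator of $W$ is dense in $\Aut(\Sigma)$.
\end{theorem}

Both theorems concern complexes obtained by reflecting a chamber $C$ in its mirrors. An automorphism of such a complex is described by the symmetry of $C$ that it induces on each chamber, as in the work of Haglund--Paulin~\cite{HP} on Davis complexes. In Section~\ref{s:elementary} below we single out the \emph{elementary} automorphisms, which induce one fixed symmetry on the chambers of a single residue and the identity on all others. They generate a dense subgroup of an open subgroup. If the symmetry is periodic, then the elementary automorphism is a limit of elements of the commensurator. This step uses subgroup separability, whose relevance to commensurators goes back to Haglund~\cite{H1,H2}.

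The Main Theorem is proved in Section~\ref{s:proof}. The Rips construction~\cite{R}, in the form due to Wise~\cite{Wi} and Haglund--Wise~\cite{HW}, gives a hyperbolic group $\Lambda$ mapping onto $Q$ with finitely generated kernel. The compact group
\[ B=\F_2^{\,Q}/\{\text{constant functions}\} \]
is then the solution space of finitely many $\Lambda$--orbits of linear equations. We encode these equations by the parity gadgets of Cai--F\"urer--Immerman~\cite{CFI}, and so build a noncompact chamber with symmetry group $B\rtimes\Lambda$. An element of $B$ can be induced by the commensurator of a lattice only if its $\Lambda$--orbit is finite, and such elements come from finite quotients of $Q$. When they exist we obtain a nonuniform lattice, by extending a reflection group by symmetries of a tree-like union of chambers, as in~\cite{Th}.

\section{Background}\label{s:background}

We recall facts about lattices in Section~\ref{ss:lattices}, about the reflection construction in Section~\ref{ss:reflection}, and about square complexes in Section~\ref{ss:square}.

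\subsection{Lattices}\label{ss:lattices}

The automorphism group $G$ of a connected, locally finite polyhedral complex is locally compact in the compact-open topology, and the stabilisers of vertices are compact and open. Suppose that $G$ has a uniform lattice, and that $V$ is a nonempty $G$--invariant set of vertices with $G\bs V$ finite. By Serre's formula (see~\cite[Chapter 1]{BL}), Haar measure $\mu$ can be normalised so that
\begin{equation}\label{e:serre}
\mu(\G\bs G)=\sum_{v\in\G\bs V}\frac{1}{|\G_v|}
\end{equation}
for every discrete $\G\leq G$. Thus $\G$ is a lattice if and only if this sum converges, and is a uniform lattice if and only if $\G\bs V$ is finite.

A subgroup of an abstract group is \emph{separable} if it is an intersection of subgroups of finite index. A retract of a residually finite group is separable, since it is the fixed set of an endomorphism and hence is closed in the profinite topology.

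\subsection{The reflection construction and Davis complexes}\label{ss:reflection}

We follow~\cite{D}. Let $(W,S)$ be a Coxeter system with Coxeter matrix $(m_{st})$, where $m_{ss}=1$, and with length function $\ell$. We allow $S$ to be countably infinite. For $J\subset S$ write $W_J=\langle J\rangle$. An element lies in $W_J$ if and only if one, equivalently each, of its reduced words uses only letters from $J$.

We call $v$ a \emph{prefix} of $w$ if $\ell(w)=\ell(v)+\ell(v^{-1}w)$. Each element has finitely many prefixes. If $\ell(ws)>\ell(w)$ for all $s\in J$, then $w$ is a prefix of every element of $wW_J$.

Let $C$ be a connected, locally finite polyhedral complex with a locally finite family $(C_s)_{s\in S}$ of nonempty subcomplexes, called \emph{mirrors}. For $x\in C$ put $S(x)=\{s\mid x\in C_s\}$, and assume that each $W_{S(x)}$ is finite. Define
\[ \cU(W,C)=(W\times C)/\sim, \]
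where $(w,x)\sim(w',x')$ if $x=x'$ and $w^{-1}w'\in W_{S(x)}$. This is a locally finite complex. We write $[w,x]$ for the class of $(w,x)$, and call the image $wC$ of $\{w\}\times C$ a \emph{chamber}. Every compact set meets only finitely many chambers.

Suppose that $C$ is simply connected, that each mirror is connected, and that $C_s\cap C_t\neq\emptyset$ whenever $m_{st}<\infty$. Then $\cU(W,C)$ is simply connected~\cite[Theorem 9.1.3]{D}. The case of infinite $S$ follows from the finite case, because each loop lies in a subcomplex $\cU(W_J,C)$ with $J$ finite.

Now let $S$ be finite. The \emph{nerve} of $(W,S)$ is the simplicial complex whose simplices are the nonempty $J\subset S$ with $W_J$ finite. Let $C$ be the cone on its barycentric subdivision, and let $C_s$ be the closed star of $s$ in that subdivision. Then $\Sigma=\cU(W,C)$ is the \emph{Davis complex}. It has a natural cell structure, with one cell for each coset of each finite $W_J$, whose $1$--skeleton is the Cayley graph of $(W,S)$. By $\Aut(\Sigma)$ we mean the automorphism group of this cell structure. It coincides with the automorphism group of the Cayley graph (White~\cite{Wh}).

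\subsection{Square complexes}\label{ss:square}

A simply connected square complex is $\CAT(0)$ if and only if its vertex links are simple graphs without triangles. A proper cocompact $\CAT(0)$ space is hyperbolic if and only if it contains no isometrically embedded Euclidean plane. In a $\CAT(0)$ square complex without free faces, every geodesic segment extends to a geodesic line. For these facts see Chapters II.5 and III.H.1 of~\cite{BH}. We also use the following two theorems.

\begin{theorem}[Wise~\cite{Wi}, Haglund--Wise~{\cite[Section 10]{HW}}]\label{t:rips}
For every finitely presented group $Q$ there are a compact nonpositively curved square complex with hyperbolic fundamental group $\Lambda$, and an epimorphism $\Lambda\to Q$ with finitely generated kernel.
\end{theorem}

\begin{theorem}[Agol~\cite{Ag}, with~\cite{HW}]\label{t:agol}
A hyperbolic group that acts properly and cocompactly on a $\CAT(0)$ cube complex is residually finite.
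\end{theorem}

\section{Elementary automorphisms}\label{s:elementary}

In this section we prove a density criterion, Theorem~\ref{t:criterion} below, and deduce Theorem~\ref{t:davis}. Let $(W,S)$ and $C$ be as in Section~\ref{ss:reflection}, and put $\cU=\cU(W,C)$. We make the following assumptions.
\begin{enumerate}
\item[(A1)] The mirrors are compact and pairwise distinct, and do not cover $C$. For each $s$, only finitely many $m_{st}$ are finite.
\item[(A2)] $A$ is a closed subgroup of $\Aut(C)$ which permutes the mirrors, and the induced permutations of $S$ preserve the Coxeter matrix.
\end{enumerate}
For $s\in S$, let $A_s$ be the group of all $\alpha\in A$ which fix $C_s$ pointwise and fix each $t\in S$ with $m_{st}<\infty$. This is an open subgroup of $A$, and $\alpha A_s\alpha^{-1}=A_{\alpha(s)}$.
\begin{enumerate}
\item[(A3)] $A=B\rtimes\Lambda$, where $B$ is compact and contains every $A_s$, and $\Lambda$ is discrete and acts cocompactly on $C$.
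\end{enumerate}
For $\alpha\in B$, let $\Lambda_\alpha$ be the centraliser of $\alpha$ in $\Lambda$, and put
\[ J(\alpha)=\{s\in S\mid \alpha\notin A_s\}. \]
The group $\Lambda_\alpha$ preserves $J(\alpha)$. We call $\alpha$ \emph{periodic} if $\Lambda_\alpha$ has finite index in $\Lambda$, and write $B_\per$ for the group of periodic elements.

The group $G(A)$, its lattice $\G_0=W\rtimes\Lambda$ and the elementary automorphisms $e(\alpha,R)$ in the next statement are defined in Section~\ref{ss:definitions}.

\begin{theorem}\label{t:criterion}
Suppose that $W_{J(\alpha)}\rtimes\Lambda_\alpha$ is separable in $W\rtimes\Lambda_\alpha$ for every $\alpha\in B_\per$. Then the closure of $\Comm_{G(A)}(\G_0)$ contains $e(\alpha,R)$ for every $\alpha\in B_\per$ and every left coset $R$ of $W_{J(\alpha)}$. If moreover $B_\per$ is dense in $B$, then this closure is $G(A)$.
\end{theorem}

\subsection{Definitions and notation}\label{ss:definitions}

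\begin{definition}
A function $\s:W\to A$ is \emph{admissible} if $\s(w)^{-1}\s(ws)\in A_s$ for all $w\in W$ and $s\in S$.
\end{definition}

\begin{lemma}\label{l:admissible}
Let $\s$ be admissible and let $w_0\in W$. There is a unique map $\bar g:W\to W$ with
\[ \bar g(1)=w_0\quad\text{and}\quad \bar g(ws)=\bar g(w)\cdot\s(w)(s)\quad\text{for all }w\in W,\ s\in S. \]
The formula $g[w,x]=[\bar g(w),\s(w)x]$ defines an automorphism $g$ of $\cU$. The automorphisms obtained in this way form a group.
\end{lemma}

\begin{proof}
If $m_{st}<\infty$, then $\s(w)(s)$ and $\s(w)(t)$ are constant as $w$ ranges over a left coset of $\langle s,t\rangle$. Since $\s(w)$ preserves the Coxeter matrix, the recursion respects the relations $s^2=1$ and $(st)^{m_{st}}=1$. So $\bar g$ is well defined. It is a covering map from the Cayley $2$--complex of $(W,S)$ to itself, and this complex is simply connected, so $\bar g$ is a bijection.

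If $x\in C_s$, then $\s(ws)x=\s(w)x$, and this point lies in the mirror of type $\s(w)(s)$. Hence $g$ is well defined.

By (A1), $g$ determines $\bar g$ and $\s$, and we write $\s=\s_g$. Products and inverses are given by
\begin{equation}\label{e:cocycle}
\s_{gh}(w)=\s_g(\bar h(w))\,\s_h(w),\qquad \s_{g^{-1}}(\bar g(w))=\s_g(w)^{-1}.
\end{equation}
These functions are admissible because $\alpha A_s\alpha^{-1}=A_{\alpha(s)}$ for all $\alpha\in A$.
\end{proof}

We denote this group by $G(A)$, and give it the compact-open topology. A sequence $g_n$ converges to $g$ if and only if eventually $\bar g_n(1)=\bar g(1)$, and $\s_{g_n}\to\s_g$ pointwise.

The elements for which $\s_g$ is constant form a subgroup $W\rtimes A$. Its subgroup $\G_0=W\rtimes\Lambda$ acts properly and cocompactly on $\cU$. Let
\[ G_1=\{g\in G(A)\mid \bar g(1)=1,\ \s_g(1)\in B\}. \]
Then $G(A)=\G_0G_1$. By (A3), $\s_g$ takes all of its values in $B$ when $g\in G_1$. So $G_1$ is homeomorphic to a closed subset of $B^W$, and is a compact subgroup.

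Let $\alpha\in B$ and let $\Omega\subset W$ be a union of left cosets of $W_{J(\alpha)}$. The function equal to $\alpha$ on $\Omega$ and to $1$ elsewhere is admissible. Indeed, if exactly one of $w$ and $ws$ lies in $\Omega$, then $s\notin J(\alpha)$, so $\alpha\in A_s$. We write $e(\alpha,\Omega)$ for the corresponding element of $G_1$, and call it \emph{elementary} if $\Omega$ is a single coset.

\subsection{Generation}\label{ss:generation}

\begin{proposition}\label{p:generation}
The elementary automorphisms generate a dense subgroup of $G_1$.
\end{proposition}

\begin{proof}
Enumerate $W$ as $w_1=1,w_2,\dots$ so that each element comes after its proper prefixes. Suppose that $g\in G_1$ satisfies $\s_g(w_i)=1$ for all $i<n$. Then $\bar g(w_i)=w_i$ for all $i\leq n$.

Put $\alpha=\s_g(w_n)\in B$ and $R=w_nW_{J(\alpha)}$. If $\ell(w_ns)<\ell(w_n)$, then $w_ns$ comes before $w_n$, so admissibility gives $\alpha\in A_s$. Thus $\ell(w_ns)>\ell(w_n)$ for all $s\in J(\alpha)$, and $w_n$ is a prefix of every element of $R$. It follows that $R$ contains no $w_i$ with $i<n$.

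Hence $e=e(\alpha,R)$ satisfies $\s_e(w_i)=\s_g(w_i)$ and $\bar e(w_i)=w_i$ for all $i\leq n$. By~\eqref{e:cocycle}, $\s_{e^{-1}g}(w_i)=1$ for all $i\leq n$.

By induction, any $g\in G_1$ can be written as $e_1\cdots e_ng_n$, where the $e_i$ are elementary and $g_n$ fixes $w_1C\cup\dots\cup w_nC$ pointwise. Then $g_n\to1$, as required.
\end{proof}

\subsection{Periodic approximation}\label{ss:periodic}

We now prove Theorem~\ref{t:criterion}. Let $\alpha\in B_\per$, put $J=J(\alpha)$, and let $R=w_0W_J$. The group $W\rtimes\Lambda_\alpha$ acts on the set $W$ of chambers, and permutes the left cosets of $W_J$. The stabiliser of $R$ is
\[ P=w_0(W_J\rtimes\Lambda_\alpha)w_0^{-1}. \]
This group is transitive on $R$ and contains the stabiliser of the chamber $w_0$.

Let $F\subset W$ be finite. For $v\in F-R$ we have $vw_0^{-1}\notin P$. By separability there is a subgroup $\G'$ of finite index in $W\rtimes\Lambda_\alpha$ which contains $P$ and contains none of these elements. Put $\Omega=\G'R$. This is a union of left cosets of $W_J$, and it is the $\G'$--orbit of $w_0$. If $v\in\Omega$, then $vw_0^{-1}\in\G'$, because $\G'$ contains the stabiliser of $w_0$. Therefore
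\[ \Omega\cap F=R\cap F. \]

We claim that $e=e(\alpha,\Omega)$ commensurates $\G_0$. Let $\gamma\in\G'$, so that $\s_\gamma$ is constant with some value $\lambda\in\Lambda_\alpha$. The function $\s_e$ is $\G'$--invariant, and its values commute with $\lambda$. So by~\eqref{e:cocycle},
\[ \s_{e\gamma e^{-1}}(\bar e(w))=\s_e(\bar\gamma(w))\,\lambda\,\s_e(w)^{-1}=\lambda \]
for all $w\in W$. Thus $e\G'e^{-1}\leq\G_0$. This subgroup acts cocompactly on $\cU$, so it has finite index in $\G_0$. Since $\G'$ also has finite index in $\G_0$, the claim follows.

Letting $F$ exhaust $W$, we see that $e(\alpha,R)$ is a limit of elements of the commensurator. This proves the first assertion.

Suppose now that $B_\per$ is dense in $B$. Let $\alpha\in B$, and choose periodic $\alpha_n\to\alpha$. Each $A_s$ is open and closed, so for fixed $s$ and large $n$ we have $s\in J(\alpha_n)$ if and only if $s\in J(\alpha)$. Membership of a fixed element in $W_J$ depends on only finitely many letters. Hence for every $w_0\in W$,
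\[ e(\alpha_n,w_0W_{J(\alpha_n)})\to e(\alpha,w_0W_{J(\alpha)}). \]
The closure of the commensurator is thus a closed subgroup containing $\G_0$ and all elementary automorphisms. By Proposition~\ref{p:generation} it contains $\G_0G_1=G(A)$. This completes the proof of Theorem~\ref{t:criterion}.

\subsection{Proof of Theorem~\ref{t:davis}}\label{ss:davis}

Let $C$ be the chamber of the Davis complex. Let $A=B$ be the finite group of permutations of $S$ which preserve the Coxeter matrix, and let $\Lambda$ be trivial. Then (A1)--(A3) hold, $\G_0=W$ and $B_\per=B$. The group $A_s$ consists of the permutations fixing all $t$ with $m_{st}<\infty$.

We first check that $\Aut(\Sigma)=G(A)$. Elements of $G(A)$ act on the Cayley graph, and so preserve the cell structure of $\Sigma$. Conversely, let $g\in\Aut(\Sigma)$, and define a permutation $\s(w)$ of $S$ by $g(ws)=g(w)\cdot\s(w)(s)$. For distinct $s$ and $t$, the edges labelled $s$ and $t$ at a vertex lie in a common $2$--cell exactly when $m_{st}<\infty$. This cell is then a $2m_{st}$--gon whose edge labels alternate. It follows that $\s(w)\in A$, and that $\s(w)$ and $\s(ws)$ agree on every $t$ with $m_{st}<\infty$. So $\s$ is admissible and $g\in G(A)$.

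It remains to recall why each $W_J$ is separable. Let $\mathcal{O}$ be the ring generated by the numbers $2\cos(\pi/m_{st})$. Additively it is a free abelian group of finite rank. The dual of the geometric representation gives an action of $W$ on $\mathcal{O}^S$. In this action the indicator function $f$ of $S-J$ has stabiliser exactly $W_J$ (see~\cite[Section 5.13]{Hu}). If $w\notin W_J$, then $wf\not\equiv f \pmod n$ for some positive integer $n$. The stabiliser of $f$ modulo $n$ has finite index in $W$, contains $W_J$ and omits $w$.

Theorem~\ref{t:davis} now follows from Theorem~\ref{t:criterion}.

\section{Proof of the Main Theorem}\label{s:proof}

Fix an infinite finitely presented group $Q$. Let $\Lambda\to Q$ be given by Theorem~\ref{t:rips}, and let $N$ be its kernel. Let $Y$ be the universal cover of the square complex in that theorem. Thus $Y$ is a hyperbolic $\CAT(0)$ square complex on which $\Lambda$ acts freely and cocompactly.

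In Section~\ref{ss:B} we define the group $B$, and in Section~\ref{ss:graph} we encode it in a graph. We construct $X$ in Section~\ref{ss:X}, and determine its automorphism group in Section~\ref{ss:aut}. Section~\ref{ss:obstruction} gives a restriction on commensurators, and Section~\ref{ss:nonuniform} constructs nonuniform lattices. These results are combined in Section~\ref{ss:conclusion}.

\subsection{The group $B$}\label{ss:B}

Choose a finite presentation of $\Lambda$, with generating set $\mathcal{T}$. Let $\mathcal{R}$ be a finite set of words consisting of the relators together with words that generate $N$. Let $E=\Lambda\times\mathcal{T}$ be the set of edges of the Cayley graph of $\Lambda$.

For $\lambda\in\Lambda$ and $r\in\mathcal{R}$, consider the path which starts at $\lambda$ and reads $r$. Let $E(\lambda,r)$ be the set of edges that it crosses an odd number of times. We discard those $r$ for which these sets are empty. Define
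\[ B=\Big\{b:E\to\F_2\ \Big|\ \sum_{\eta\in E(\lambda,r)}b(\eta)=0\text{ for all }\lambda\in\Lambda,\ r\in\mathcal{R}\Big\}. \]
This is a compact abelian group on which $\Lambda$ acts by translation. Put $A=B\rtimes\Lambda$, and let $B_\per$ be the set of elements of $B$ with finite $\Lambda$--orbit.

\begin{lemma}\label{l:B}
The group $B$ is infinite. The subgroup $B_\per$ is dense if and only if $Q$ is residually finite, and is trivial if and only if $Q$ has no nontrivial finite quotient.
\end{lemma}

\begin{proof}
The equations coming from the relators say that $b$ is the coboundary of a function $f:\Lambda\to\F_2$. The remaining equations say that $f$ is constant on the cosets of $N$. So $B$ is equivariantly isomorphic to $\F_2^{\,Q}$ modulo the two constant functions. In particular $B$ is infinite.

The class of $f\in\F_2^{\,Q}$ has finite orbit if and only if $f$ does, that is, if and only if $f$ factors through a finite quotient of $Q$. This gives the last assertion.

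If $Q$ is residually finite, then every function on a finite subset of $Q$ extends to such an $f$, so $B_\per$ is dense. Otherwise some $q\neq1$ dies in every finite quotient. Then $f\mapsto f(q)-f(1)$ is a nonzero continuous homomorphism $B\to\F_2$ which vanishes on $B_\per$.
\end{proof}

\subsection{The graph $\Theta$}\label{ss:graph}

Fix a vertex $v_0$ of $Y$. We first define a graph $\Theta_0$, together with a map $\pi$ from its vertices to those of $Y$. There are three kinds of vertices:
\begin{itemize}
\item the vertices $v$ of $Y$, with $\pi(v)=v$;
\item pairs $(\eta,i)$, where $\eta=(\lambda,t)\in E$ and $i\in\F_2$, with $\pi(\eta,i)=\lambda v_0$;
\item triples $(\lambda,r,p)$, where $\lambda\in\Lambda$, $r\in\mathcal{R}$ and $p:E(\lambda,r)\to\F_2$ has sum zero, with $\pi(\lambda,r,p)=\lambda v_0$.
\end{itemize}
The edges of $\Theta_0$ are the edges of $Y$, an edge from each $(\eta,i)$ to the vertex $\pi(\eta,i)$, and an edge from $(\lambda,r,p)$ to $(\eta,p(\eta))$ for each $\eta\in E(\lambda,r)$. The pairs and triples form the parity gadgets of~\cite{CFI}. The graph $\Theta_0$ is simple, connected and locally finite.

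The group $\Lambda$ acts on $\Theta_0$ by translation. An element $b\in B$ fixes the vertices of $Y$, sends $(\eta,i)$ to $(\eta,i+b(\eta))$, and sends $(\lambda,r,p)$ to $(\lambda,r,p+b|_{E(\lambda,r)})$. This defines a faithful action of $A$, without inversions and with finitely many orbits. We let $A$ act on $Y$ through $\Lambda$, so that $\pi$ is equivariant. Vertex and edge stabilisers lie in $B$.

We may therefore choose, $A$--equivariantly, for each edge of $\Theta_0$ an edge path in $Y$ joining the images of its endpoints. For an edge of $Y$ we choose that edge itself.

Let $\Theta_1$ be the $1$--skeleton of $\Theta_0\times[0,1]$. It consists of two \emph{layers}, each a copy of $\Theta_0$, joined by \emph{rungs}. The edges in the layers keep their paths, and the rungs are given trivial paths.

Finally, subdivide each edge of $\Theta_1$ whose path has length $n$ into $3n+2$ edges, and call the result $\Theta$. Extend $\pi$ to $\Theta$ by mapping the edges numbered $3,6,\dots,3n$ to the successive edges of the path, and collapsing all the others. We call an edge \emph{horizontal} if it is not collapsed. The \emph{type} of an edge of $\Theta$ is its $A$--orbit.

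The following properties are immediate from the construction.
\begin{enumerate}
\item[(G1)] $\Theta$ is a simple graph without triangles. Distinct horizontal edges have no common endpoint, and no adjacent endpoints.
\item[(G2)] The edges subdividing a single edge of $\Theta_1$ have pairwise distinct types.
\item[(G3)] Every vertex of $\Theta$ lies on edges of at least two types. Every edge of $Y$ is the image of horizontal edges of at least two types, one from each layer.
\end{enumerate}

\begin{lemma}\label{l:rigid}
Let $h$ be an automorphism of $\Theta$ which preserves the type of every edge, and suppose that $\pi\circ h=h_Y\circ\pi$ for some automorphism $h_Y$ of $Y$. Then $h$ and $h_Y$ are induced by an element of $A$.
\end{lemma}

\begin{proof}
Each vertex of $\Theta_1$ lies on a rung and on an edge of a layer. So the subdivision vertices are exactly the vertices of $\Theta$ all of whose edges come from a single $A$--orbit of edges of $\Theta_1$. Hence $h$ induces an automorphism of $\Theta_1$. By (G2), it maps each oriented edge of $\Theta_1$ into its own $A$--orbit. It therefore preserves both layers and the set of rungs, and acts on both layers by the same automorphism of $\Theta_0$.

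In particular $h$ preserves the copy of the $1$--skeleton of $Y$ in $\Theta_0$, and maps each of its oriented edges into its own $\Lambda$--orbit. After composing with an element of $\Lambda$, we may assume that $h$ fixes a vertex of this copy. Distinct oriented edges issuing from a vertex of $Y$ lie in distinct $\Lambda$--orbits. So by connectedness $h$ fixes the copy pointwise, and $h_Y$ is the identity.

Now $h$ sends each vertex of $\Theta_0$ to a vertex with the same $A$--orbit and the same image under $\pi$. Thus $h(\eta,i)=(\eta,i+b(\eta))$ for some function $b:E\to\F_2$, and $h(\lambda,r,p)$ has the form $(\lambda,r,p')$. Adjacency forces $p'=p+b|_{E(\lambda,r)}$. Both $p$ and $p'$ have sum zero, so $b\in B$, and $h$ is induced by $b$.
\end{proof}

\subsection{The complex $X$}\label{ss:X}

We build the chamber $C$ by attaching cells to $Y$. For each vertex $u$ of $\Theta$, attach a new edge from $\pi(u)$ to a new vertex, also called $u$. We call this edge the \emph{spoke} at $u$. For each edge $\varepsilon=uu'$ of $\Theta$, attach a new arc from $u$ to $u'$, consisting of $l(\varepsilon)\geq5$ edges. Then attach a polygon $P_\varepsilon$ whose boundary consists of this arc, the spokes at $u$ and $u'$, and, if $\varepsilon$ is horizontal, the edge $\pi(\varepsilon)$. The number $l(\varepsilon)$ depends only on the type of $\varepsilon$, and is specified below.

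The complex $C$ deformation retracts to $Y$, and $A$ acts on it. The union $\partial C$ of the arcs is a subdivision of $\Theta$. We define the mirrors of $C$ as follows. For each vertex $u$ of $\Theta$, the union of the edges of $\partial C$ containing $u$ is a mirror. Each remaining edge of $\partial C$ is a mirror by itself, which we call an \emph{edge mirror}. Every point lies in at most two mirrors.

Let $S$ index the mirrors. For $s\neq t$, put $m_{st}=2$ if $C_s$ meets $C_t$, and $m_{st}=\infty$ otherwise. Let $W$ be the resulting right-angled Coxeter group. Its nerve is again a subdivision of $\Theta$.

Assumptions (A1)--(A3) hold. To see that $A_s\leq B$, note that an element of $A_s$ fixes an edge of $\partial C$ pointwise. It therefore fixes the polygon containing that edge pointwise, and so fixes a vertex of $Y$.

Let $X$ be obtained from $\cU(W,C)$ by subdividing each $2$--cell with $n$ sides into $n$ squares, which meet at its centre. From now on, a \emph{polygon} of $X$ is a $W$--translate of some $P_\varepsilon$, and its \emph{type} is that of $\varepsilon$. The valences of the vertices of $X$, other than the centres of polygons, have an upper bound which does not depend on the numbers $l(\varepsilon)$. We choose these numbers so that each polygon has more sides than this bound, and so that polygons of different types have different numbers of sides.

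The group $\G_0=W\rtimes\Lambda$ acts properly and cocompactly on $X$.

\begin{proposition}\label{p:geometry}
The square complex $X$ is $\CAT(0)$, hyperbolic and one-ended, and has no free faces.
\end{proposition}

\begin{proof}
By Section~\ref{ss:reflection}, $X$ is simply connected. We check the links. At the centre of a $2$--cell the link is a cycle of length at least $4$. At the midpoint of an edge, and at a vertex of $\Theta$, it is a complete bipartite graph $K_{2,d}$. At any other vertex of $\partial C$ it is a $4$--cycle.

At a vertex $v$ of $Y$, the link is obtained from the link of $v$ in $Y$ by adding a vertex for each $u\in\pi^{-1}(v)$. Two new vertices are adjacent when they are joined by a collapsed edge of $\Theta$. A new vertex is adjacent to an old one when it lies on a horizontal edge which maps to the corresponding edge of $Y$. By (G1), this graph is simple and has no triangle with one, two or three new vertices. Hence $X$ is $\CAT(0)$.

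Every edge of a mirror lies in two polygons. By (G3), every spoke and every edge of $Y$ lies in at least two polygons. So $X$ has no free faces.

Suppose that $X$ contains an isometrically embedded plane. By invariance of domain, the plane is a union of squares. Each square in a polygon contains the centre of that polygon, and near this centre $X$ is a cone of angle greater than $2\pi$. So the plane contains no such square, and lies in the union of the translates $wY$. These translates are pairwise disjoint, so the plane lies in one of them. This contradicts the hyperbolicity of $Y$. Thus $X$ is hyperbolic.

If the infinite group $\G_0$ is not one-ended, then by Stallings' theorem~\cite{St} it acts on a tree with finite edge stabilisers, without inversions and without a global fixed point. An infinite subgroup then fixes at most one vertex, and a one-ended subgroup fixes exactly one.

Each edge of $\Theta_0$ determines a $4$--cycle in $\Theta_1$, and hence an induced cycle of length at least $5$ in the nerve of $W$. The subgroup generated by this cycle is a cocompact reflection group of the hyperbolic plane, so it fixes a unique vertex of the tree. For two edges of $\Theta_0$ with a common endpoint, the two subgroups both contain the infinite group generated by the mirrors along a rung. They therefore fix the same vertex. Since $\Theta_0$ is connected and these subgroups generate $W$, the group $W$ fixes a unique vertex. As $W$ is normal, $\G_0$ fixes this vertex too, a contradiction. Hence $\G_0$ and $X$ are one-ended.
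\end{proof}

\subsection{The automorphism group of $X$}\label{ss:aut}

Put $G=\Aut(X)$.

\begin{proposition}\label{p:aut}
We have $G=G(A)$. This group is nondiscrete and has no nontrivial compact normal subgroup.
\end{proposition}

\begin{proof}
Clearly $G(A)\leq G$. Let $g\in G$. The centres of the polygons, and their types, are recognised by their valences. Each polygon is the union of the squares containing its centre. So $g$ permutes the polygons and preserves their types. It also preserves their corners, which are the boundary vertices not adjacent to the centre.

By (G3), an edge of $X$ lies in a mirror if and only if it lies in exactly two squares, and these belong to distinct polygons of the same type. So $g$ preserves the union of all the mirrors. The chambers are the closures of the components of the complement of this union. Hence
\[ g[w,x]=[\bar g(w),\s(w)x] \]
for some permutation $\bar g$ of $W$ and some automorphisms $\s(w)$ of $C$, which preserve $\partial C$ and the types of polygons.

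Each $\s(w)$ preserves the set of spokes, since these are the sides of polygons with exactly one endpoint in $\partial C$. It also preserves $Y$, which is the union of the closed cells of $C$ that are disjoint from $\partial C$. So it induces automorphisms of $\Theta$ and $Y$ as in Lemma~\ref{l:rigid}. These determine $\s(w)$, and therefore $\s(w)\in A$.

For $x\in C_s$ we have $[w,x]=[ws,x]$. Thus $\beta=\s(w)^{-1}\s(ws)$ fixes $C_s$ pointwise. Since each point lies in at most two mirrors, $\beta$ also preserves every mirror that meets $C_s$. Hence $\beta\in A_s$. An interior point of an edge of a mirror lies in exactly two chambers, so $\bar g(ws)=\bar g(w)\cdot\s(w)(s)$. This shows that $g\in G(A)$.

The group $G$ contains the infinite compact group $B$, so it is nondiscrete.

Finally, the fixed set of a compact normal subgroup is nonempty, closed, convex and $G$--invariant. By cocompactness, the distance to this set is bounded on $X$. If some point $x$ lay outside the set, we could extend the geodesic from the projection of $x$ to $x$ to a ray. The distance to the set would be unbounded along this ray. So the fixed set is $X$, and the subgroup is trivial.
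\end{proof}

Let $V$ be the set of vertices $[w,v]$, where $w\in W$ and $v$ is a vertex of $Y$ before subdivision. This set is $G$--invariant, with finitely many orbits. We normalise Haar measure by~\eqref{e:serre}.

\subsection{A restriction on commensurators}\label{ss:obstruction}

For $w\in W$, let $G(w)$ be the stabiliser in $G$ of the chamber $wC$. By~\eqref{e:cocycle}, the map
\[ \rho_w:G(w)\to A,\qquad \rho_w(g)=\s_g(w), \]
is a continuous homomorphism. It is onto, as $G$ contains $W\rtimes A$. Put $H(w)=\rho_w^{-1}(B)$, a normal subgroup of $G(w)$.

A vertex of $V$ in $wY$ lies in no other chamber, and $\Lambda$ acts freely on $Y$. So $H(w)$ is the stabiliser in $G$ of every such vertex. In particular $H(w)$ is compact and open.

\begin{proposition}\label{p:obstruction}
Let $\G$ be any lattice in $G$. If $g\in\Comm_G(\G)\cap H(w)$, then $\rho_w(g)\in B_\per$.
\end{proposition}

\begin{proof}
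The group $\G'=\G\cap g^{-1}\G g$ has finite index in $\G$, so it is a lattice. All vertices in $V\cap wY$ have the same finite stabiliser in $\G'$. Two of them lie in the same $\G'$--orbit only if they lie in the same orbit of $\G'\cap G(w)$. Since the sum~\eqref{e:serre} converges, $\G'\cap G(w)$ has finitely many orbits on $V\cap wY$. Its image $\Lambda'$ in $\Lambda$ therefore has finite index.

Put $b=\rho_w(g)$. Let $\gamma\in\G'\cap G(w)$ have image $\lambda\in\Lambda'$. The commutator $g\gamma g^{-1}\gamma^{-1}$ lies in $\G$, by the definition of $\G'$, and in $H(w)$, by normality. Since $B$ is abelian, its image under $\rho_w$ is $b-\lambda\cdot b$. The group $\G\cap H(w)$ is finite. So the $\Lambda'$--orbit of $b$ is finite, and hence so is its $\Lambda$--orbit.
\end{proof}

\begin{corollary}\label{c:free}
If $B_\per$ is trivial, then for every lattice $\G$ in $G$ the group $\Comm_G(\G)$ acts freely on $V$.
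\end{corollary}

\begin{proof}
Let $g\in\Comm_G(\G)\cap H(w)$. By Proposition~\ref{p:obstruction}, $\s_g(w)=1$. So for every $s\in S$ we have $\bar g(ws)=ws$ and $\s_g(ws)\in A_s\leq B$. That is, $g\in H(ws)$. By induction on the distance from $w$, the element $g$ fixes every chamber pointwise.
\end{proof}

\subsection{Nonuniform lattices}\label{ss:nonuniform}

Fix an edge mirror $s_0$ in a polygon which comes from one of the two copies of the $1$--skeleton of $Y$ in $\Theta_1$. The group $B$ fixes all such polygons pointwise. Hence $B=A_s$ for every $s$ in the infinite set $\Lambda s_0$.

\begin{proposition}\label{p:nonuniform}
If $B_\per$ is nontrivial, then $G$ contains a nonuniform lattice.
\end{proposition}

\begin{proof}
We construct a nonuniform lattice for a tree and lift it to $G$.

\medskip\noindent\emph{Step 1: a tree lattice.} Let $\overline W$ be the free product of three groups of order two, with generators $a$, $c$ and $c'$, and let $T$ be its Cayley tree. Let $M=\bigoplus_{i\geq1}\F_2$, and for $n\geq0$ let $M_n=\bigoplus_{i>n}\F_2$, regarded as a quotient of $M$.

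Define an edge-labelled tree $D$ with vertices $y_n(x)$ and $z_n(x)$, for $n\geq0$ and $x\in M_n$. Join $y_n(x)$ to $z_n(x)$ by an edge labelled $a$. Join $z_n(x)$ to $y_{n+1}(x')$, where $x'$ is the image of $x$ in $M_{n+1}$, by an edge labelled $c$ if $x_{n+1}=0$ and labelled $c'$ otherwise. The edges at each vertex have distinct labels, so we may regard $D$ as a subtree of $T$.

Two edges of $T$ leave $D$ at each $y_0(x)$, and one leaves at each $z_n(x)$. No other edges leave $D$, and none of these is labelled $a$. Let $\Delta\leq\overline W$ be generated by the involutions that invert these edges. Then $\Delta$ is the free product of the groups generated by these involutions, and $T$ is obtained from $D$ by reflecting in the midpoints of the leaving edges.

The group $M$ acts on $D$ by translation in the variable $x$. Extend this action to the leaving edges, preserving the labels of those at the vertices $y_0(x)$. This gives an action of $\overline\G=\Delta\rtimes M$ on $T$, which preserves the set of edges labelled $a$. The vertex orbits are represented by the $y_n(0)$ and $z_n(0)$, and these vertices have stabilisers of order $2^n$.

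For $h\in\overline\G$ and $x\in\overline W$, put $\epsilon_h(x)=1$ if $h$ interchanges the labels $c$ and $c'$ at the vertex $x$, and $\epsilon_h(x)=0$ otherwise. Then
\[ \epsilon_h(xc)=\epsilon_h(xc')=\epsilon_h(x),\qquad \epsilon_{hh'}(x)\equiv\epsilon_h(h'x)+\epsilon_{h'}(x)\pmod 2. \]

\medskip\noindent\emph{Step 2: a homomorphism $W\to\overline W$.} Choose a nontrivial $\alpha\in B_\per$. It has order two, and it moves some polygon of $C$. Let $s_1$ be an edge mirror in that polygon. The stabiliser in $A$ of a polygon lies in $B$ and fixes the polygon pointwise. So the sets
\[ \Lambda_\alpha s_0,\qquad \Lambda_\alpha s_1,\qquad \Lambda_\alpha\alpha(s_1) \]
are pairwise disjoint, and no two mirrors in their union lie in the same polygon. In particular no two of these mirrors meet.

Hence there is an epimorphism $\phi:W\to\overline W$ which sends these three sets to $a$, $c$ and $c'$ respectively, and all other generators to $1$. It satisfies $\phi\circ\lambda=\phi$ for $\lambda\in\Lambda_\alpha$, and $\phi\circ\alpha=\bar\alpha\circ\phi$, where $\bar\alpha$ fixes $a$ and interchanges $c$ and $c'$.

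\medskip\noindent\emph{Step 3: the lift.} Let $\G$ be the set of $g\in G$ for which there are $h\in\overline\G$ and $\lambda\in\Lambda_\alpha$ with
\begin{equation}\label{e:lift}
\phi(\bar g(w))=h(\phi(w))\quad\text{and}\quad\s_g(w)=\lambda\,\alpha^{\epsilon_h(\phi(w))}\qquad\text{for all }w\in W.
\end{equation}
By~\eqref{e:cocycle}, $\G$ is a group, and $g\mapsto(h,\lambda)$ is a homomorphism $\G\to\overline\G\times\Lambda_\alpha$ with kernel $\ker\phi$.

We claim that this homomorphism is onto. Given $(h,\lambda)$, the function $\s$ prescribed by~\eqref{e:lift} can differ at $w$ and $ws$ only if $\phi(s)=a$. In that case $\alpha\in A_s$, so $\s$ is admissible. Apply Lemma~\ref{l:admissible} to $\s$ and any $w_0$ with $\phi(w_0)=h(1)$. The first condition in~\eqref{e:lift} then follows by induction on length, because
\[ \phi(\bar g(ws))=h(\phi(w))\cdot\bar\alpha^{\,\epsilon_h(\phi(w))}(\phi(s))=h(\phi(ws)). \]
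This proves the claim.

The group $\ker\phi$ acts simply transitively on each fibre of $\phi$. So the $\G$--orbits of chambers correspond to the $\overline\G$--orbits of vertices of $T$. The stabiliser of $wC$ in $\G$ is isomorphic to $\overline\G_{\phi(w)}\times\Lambda_\alpha$, and acts on $wY$ through the second factor. Hence $\G$ is discrete and $\G\bs V$ is infinite. If $k$ is the number of $\Lambda_\alpha$--orbits of vertices of $Y$, then
\[ \mu(\G\bs G)=k\sum_{n\geq0}\frac{2}{2^n}=4k. \]
Thus $\G$ is a nonuniform lattice.
\end{proof}

\subsection{Conclusion}\label{ss:conclusion}

Propositions~\ref{p:geometry} and~\ref{p:aut} give the stated properties of $X$ and $G$, and $\G_0$ is a uniform lattice in $G$.

By Theorem~\ref{t:agol}, $\G_0$ is residually finite. Let $\alpha\in B_\per$. Since $W$ is right-angled, killing the generators outside $J(\alpha)$ defines a retraction of $W\rtimes\Lambda_\alpha$ onto $W_{J(\alpha)}\rtimes\Lambda_\alpha$. This subgroup is therefore separable, and Theorem~\ref{t:criterion} applies.

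We prove Part~\eqref{m:dense}. If $Q$ is residually finite, then $B_\per$ is dense in $B$ by Lemma~\ref{l:B}, so $\Comm_G(\G_0)$ is dense by Theorem~\ref{t:criterion}. Thus (a) implies (b), and clearly (b) implies (c). Suppose that some lattice $\G$ has dense commensurator. Then $\Comm_G(\G)\cap H(1)$ is dense in the open subgroup $H(1)$, so its image under $\rho_1$ is dense in $B$. By Proposition~\ref{p:obstruction} this image lies in $B_\per$. Hence $Q$ is residually finite, by Lemma~\ref{l:B}.

We prove Part~\eqref{m:discrete}. Suppose that $Q$ has no nontrivial finite quotient, and let $\G$ be a lattice. By Lemma~\ref{l:B} and Corollary~\ref{c:free}, both $\G$ and $\Comm_G(\G)$ act freely on $V$. Formula~\eqref{e:serre} gives $\mu(\G\bs G)=|\G\bs V|$. So the covolume is an integer and $\G$ is uniform. The index of $\G$ in $\Comm_G(\G)$ is at most $|\G\bs V|$. Thus (a) implies (c), (d) and the assertion about covolumes. Clearly (c) implies (b).

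Suppose finally that $Q$ has a nontrivial finite quotient, so that there is a nontrivial $\alpha\in B_\per$. By Proposition~\ref{p:nonuniform}, (d) fails. The set $J(\alpha)$ is disjoint from the infinite set $\Lambda s_0$, so $W_{J(\alpha)}$ has infinite index in $W$. The automorphisms $e(\alpha,R)$, for $R\in W/W_{J(\alpha)}$, are then infinitely many distinct elements of the compact group $G_1$. By Theorem~\ref{t:criterion} they lie in the closure of $\Comm_G(\G_0)$. Discrete subgroups are closed, so (b) fails as well. This completes the proof of the Main Theorem.

\section{Examples}\label{s:examples}

\subsection{Hyperbolic square complexes}

Higman's group
\[ Q=\langle\, x_i,\ i\in\Z/4\Z \mid x_ix_{i+1}x_i^{-1}=x_{i+1}^2\,\rangle \]
is infinite and has no nontrivial finite quotient~\cite{Hi}. Part~\eqref{m:discrete} of the Main Theorem then gives Corollary~\ref{c:discrete}, and negative answers to Questions~\eqref{q:dense} and~\eqref{q:nonuniform}. Since all covolumes are integers, $G$ also has no infinite ascending chain of lattices.

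The Baumslag--Solitar group
\[ Q=\langle\, x,t\mid tx^2t^{-1}=x^3\,\rangle \]
maps onto $\Z$. It is not Hopfian~\cite{BS}, and hence is not residually finite. By the Main Theorem, $\Comm_G(\G_0)$ is neither discrete nor dense. This gives Corollary~\ref{c:neither}, and a negative answer to Question~\eqref{q:dichotomy}.

For $Q=\Z$, the lattice $\G_0$ has dense commensurator and $G$ has nonuniform lattices, just as for trees.

\subsection{Davis complexes}

Theorem~\ref{t:davis} is of interest when $\Aut(\Sigma)$ is nondiscrete. Haglund--Paulin~\cite{HP} and White~\cite{Wh} showed that this happens exactly when some $A_s$ is nontrivial.

Here is a family of examples in every dimension $n\geq3$; compare~\cite[Section 5]{Th}. Let $S$ be the set of proper nonzero subspaces of $\F_q^{\,n+1}$, and let $(m'_{ij})_{1\leq i,j\leq n}$ be the Coxeter matrix of any finite Coxeter group of rank $n$. For distinct $s,t\in S$, put $m_{st}=m'_{\dim s,\dim t}$ if one of these subspaces contains the other, and $m_{st}=\infty$ otherwise. The nerve is the spherical building of $GL_{n+1}(\F_q)$, and $\Sigma$ has dimension $n$.

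A transvection whose direction is a one-dimensional subspace $s$ fixes every subspace containing $s$, so it is a nontrivial element of $A_s$. Thus $\Aut(\Sigma)$ is nondiscrete, and by Theorem~\ref{t:davis} the commensurator of $W$ is dense in it. Unless the chosen finite Coxeter group is right-angled, these examples are not covered by~\cite{H1,H2,KT}.

\end{document}
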